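\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem{coralpha}[teoalpha]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bD}{\mathbf\Delta}
\newcommand{\Kb}{\overline K}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\title[Sharp Viehweg hyperbolicity for stacks]{Viehweg hyperbolicity for stacks with arbitrary stabilizers, with the optimal constant}
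\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casalaina-Martin and Zhjeqi proved that a smooth proper Deligne--Mumford stack carrying a family of maximal variation, whose fibers have good minimal models, has big log canonical bundle, provided that its generic stabilizer is trivial. We remove this proviso, and we extend the theorem to all integral algebraic stacks of finite type. We also determine how big the log canonical bundle must be. For a family of $n$-folds of variation $v$, a pseudo-effective log canonical class dominates $\min\{\frac{v+1}{n},\frac{2}{n-1}\}$ times every pseudo-effective class on the base that lies below the relative canonical class. This constant is optimal for all $n$ and $v$.
\end{abstract}

\maketitle

\section*{Introduction}

Viehweg's hyperbolicity conjecture says that the base of a smooth family of maximal variation is of log general type. For fibers with a good minimal model it is a theorem of Popa--Schnell \cite{PS17}, resting on work of Viehweg--Zuo \cite{VZ02,VZ03} and Campana--P\u aun \cite{CP19}; Taji \cite{Taj20} treated families of arbitrary variation. Casalaina-Martin and Zhjeqi \cite[Thm.~A]{CMZ} recently extended the theorem to schematic projective families over smooth proper Deligne--Mumford (DM) stacks with projective coarse moduli space. They assume that the stack has generically trivial stabilizers, and they expect this assumption to be unnecessary. It excludes, for instance, the moduli stack of abelian varieties. (For snc klt stable pairs, see their paper \cite{CMZb}.)

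Our first result confirms their expectation, and needs no projectivity hypotheses. Throughout, a \emph{family} is a smooth proper morphism, representable by algebraic spaces, with geometrically connected fibers of dimension $n\geq1$.

\begin{teoalpha}[Arbitrary generic stabilizers]\label{T:A}
Let $\X$ be a smooth proper integral DM stack over $\C$, let $\bD\subseteq\X$ be a reduced divisor, and let $f:\Y\to\X-\bD$ be a family. Suppose that
\begin{enumerate}
\item the geometric generic fiber of $f$ has a good minimal model, and
\item $\Var(f)=\dim\X$.
\end{enumerate}
Then $K_\X+\bD$ is big.
\end{teoalpha}

The positivity of $K_\X+\bD$ comes from the relative canonical class, and one would like to know exactly how much of it passes to the base. Let $\pi:\X\to X$ be the coarse moduli space, and let $g:Y\to V$ be a mild (for example, weakly semistable) reduction of $f$ over an alteration $\tau:V\to X$; see \S\ref{S:mild}. We call a $\Q$-divisor $L$ on $V$ \emph{subcanonical} if $K_{Y/V}-g^*L$ is $\Q$-linearly equivalent to an effective divisor. Examples are the line subbundles of $g_*\omega_{Y/V}$, and the Hodge class of a family of $K$-trivial varieties. We put $\overline L=\tau_*L/\deg\tau$, and use the same symbol for its pull back to $\X$. Finally, put
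\[
c(n,v)=\min\Big\{\frac{v+1}{n},\ \frac{2}{n-1}\Big\},
\]
where the second term is omitted if $n=1$.

\begin{teoalpha}[The optimal constant]\label{T:B}
Let $\X$, $\bD$ and $f$ be as in Theorem \ref{T:A}, with $X$ projective. Keep hypothesis (1), and let $v=\Var(f)\geq1$. If $v<\dim\X$, assume that $\bD$ has normal crossings and that $K_\X+\bD$ is pseudo-effective. Then
\[
K_\X+\bD-c(n,v)\,\overline L\quad\text{is pseudo-effective}
\]
for every pseudo-effective subcanonical $L$.

For all $n\geq1$ and $d\geq v\geq1$, the statement fails for every larger constant, even if $\X$ is a variety of dimension $d$ and $L$ is nef.
\end{teoalpha}

Thus the best constant is $v+1$ for families of curves, and $\min\{(v+1)/2,2\}$ for families of surfaces. For $n\geq 3$ it jumps from $2/n$ to $2/(n-1)$ as soon as $v\geq2$, and then stays there.

The value $c(n,1)=2/n$ is the constant in the Arakelov inequality of Viehweg--Zuo over a curve \cite{VZ06,MVZ06}. Over varieties of higher dimension, Arakelov inequalities were proved by Kov\'acs--Taji \cite{KT} and Shentu \cite{She23,She26}, and in sharp form in the recent preprints \cite{Ara1,Ara2}. These bound slopes of subsheaves of pluricanonical direct images in terms of the logarithmic cotangent sheaf. Our Proposition \ref{P:slope} belongs to the same circle of ideas, and we do not claim estimates of that kind as new. To our knowledge, what is new in Theorem \ref{T:B}, even for varieties, is the gain that comes from the variation, together with its exact value.

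\medskip

Both theorems follow from a statement about arbitrary stacks. An integral algebraic stack $\U$ of finite type is generically a gerbe over a variety, with function field $K$, say. On a normal projective model $X$ of $K$, the stack determines an orbifold divisor
\[
D_X(\U)=\sum_P\Big(1-\frac1{e_P}\Big)P ,
\]
where $e_P\in\{1,2,\dots,\infty\}$ is the least ramification over the prime divisor $P$ that is needed to lift its generic point to $\U$ (\S\ref{S:orb}). The stack may be singular or non-separated, and its stabilizers may have positive dimension.

\begin{teoalpha}[Arbitrary algebraic stacks]\label{T:C}
Let $\U$ be an integral algebraic stack of finite type over $\C$, and let $f:\Y\to\U$ be a family whose geometric generic fiber has a good minimal model, with $v=\Var(f)\geq1$. Let $X$ be a smooth projective model of $K$, and let $D\geq D_X(\U)$ be a $\Q$-divisor with snc support and coefficients in $[0,1]$.
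\begin{enumerate}[label=(\alph*)]
\item If $v=\dim X$, then $K_X+D$ is big. Moreover, $K_{X_0}+D_{X_0}(\U)$ is big on every normal projective model $X_0$ of $K$.
\item If $K_X+D$ is pseudo-effective, then so is $K_X+D-c(n,v)\overline L$, for every pseudo-effective subcanonical $L$.
\end{enumerate}
\end{teoalpha}

In \cite{CMZ} the stabilizer hypothesis is used to produce sections on the stack. Our proof never needs such sections. We carry out the Viehweg--Zuo construction on a large cover $W$ of $X$, and obtain a line bundle $\M$ inside the top Hodge bundle of an auxiliary variation of Hodge structure. The iterates of the Higgs field on $\M$ are computed by the Kodaira--Spencer classes of $f$. They are therefore regular along the orbifold vector fields of $(X,D)$, however badly $W$ is ramified (Proposition \ref{P:geom}). Since Higgs subsheaves have non-positive degree, this bounds the degree of $\M$ by the Harder--Narasimhan slopes of the orbifold cotangent sheaf, which are non-negative by \cite{CP19}. That is enough for bigness. For the optimal constant we use a second Higgs subsheaf, generated by the derivatives of $\M$ in the tangent directions of largest slope. It is nonzero by a version of Deng's generic local Torelli theorem \cite{Den22}, and the two bounds together give exactly $c(n,v)$. Orbifold divisors defined by least multiplicities are due to Campana \cite{Cam04}, and were applied to moduli maps by Jabbusch--Kebekus \cite{JK11}.

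\medskip

On the coarse moduli space, write $K_\X=\pi^*(K_X+R)$ and $\bD=\pi^*\Delta$. We obtain \cite[Cor.~B]{CMZ} with no condition on stabilizers.

\begin{coralpha}\label{C:D}
Under the hypotheses of Theorem \ref{T:A}, the pair $(X,R+\Delta)$ is of log general type: on a projective log resolution, the canonical divisor plus the strict transform of $R+\Delta$ plus the reduced exceptional divisor is big.
\end{coralpha}

As a first example, let $\U$ be the stack of smooth curves of genus one, with no marked point and no polarization. All of its stabilizers have dimension one. Here $X$ is the $j$-line, and $D_X(\U)=\frac23[0]+\frac12[1728]+[\infty]$. Hence $K_X+D_X(\U)$ has degree $\frac16$. The Hodge class has degree $\frac1{12}$ and $c(1,1)=2$, so Theorem \ref{T:C}(b) is an equality. Further examples, including those that prove optimality, are in \S\ref{S:examples}.

\section{Preliminaries}

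\subsection{Terminology}
We work over $\C$. Algebraic stacks have quasi-compact separated diagonal. A divisor is big if the sections of its multiples have maximal growth. Push forward under an alteration preserves bigness and pseudo-effectivity.

A curve class $\beta$ on a smooth projective variety is \emph{movable} if it is non-negative on effective divisors. So a divisor is pseudo-effective if and only if it is non-negative on all movable classes. Torsion-free sheaves have Harder--Narasimhan (HN) filtrations with respect to $\beta$, and the minimal slope $\mu_{\min}$ is additive on tensor products modulo torsion; see \cite{GKP16} and \cite[\S2]{CP19}. We list HN slopes with multiplicity, so that their number is the rank.

\subsection{The orbifold divisor of a stack}\label{S:orb}
Let $\U$ be an integral algebraic stack of finite type. A dense open substack $\U^\circ$ is a gerbe over a smooth variety $X^\circ$ \cite[Tag 06RC]{Stacks}. Put $K=\C(X^\circ)$ and $d=\dim X^\circ$, and fix an algebraic closure $\Kb$. We assume $d\geq1$, as otherwise there is nothing to prove.

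Let $P$ be a prime divisor on a normal model $X$ of $K$. A \emph{chart at $P$ of index $e$} consists of:
\begin{itemize}
\item a morphism $U\to\U$ from a smooth variety, which sends the generic point into $\U^\circ$ and induces a finite extension $K\subseteq\C(U)$;
\item a prime divisor $P_U\subseteq U$ such that $\ord_{P_U}|_K=e\cdot\ord_P$, with $e\geq1$.
\end{itemize}
Let $e_P$ be the least index of a chart at $P$, with $e_P=\infty$ if there is none. The gerbe has sections \'etale locally, so $e_P=1$ for every prime divisor of $X^\circ$. Hence $D_X(\U)=\sum(1-1/e_P)P$ is a finite sum. Since $e_P$ depends only on the valuation, this divisor is compatible with birational push forward. After shrinking $X^\circ$, one sees that every projective model is dominated by a smooth one on which $D_X(\U)$ has snc support.

\subsection{Orbifold vector fields}\label{S:fields}
Let $X$ be a smooth projective model of $K$, and let $D=\sum d_PP$ be a $\Q$-divisor with snc support and coefficients in $[0,1]$. We call an alteration $p:W\to X$ \emph{adapted} if $W$ is smooth, $\C(W)/K$ is Galois, and $d_P\ord_Q(p^*P)$ is an integer whenever a prime divisor $Q\subseteq W$ dominates a prime divisor $P\subseteq X$. The last condition holds as soon as $\C(W)$ contains the function field of a Kawamata cover for $D$.

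For adapted $p$, let $T=T_{W,D}$ be the reflexive sheaf of rational vector fields on $W$ that is given as follows at the generic point of a prime divisor $Q$.
\begin{itemize}
\item If $p(Q)=P$ is a divisor, take coordinates $x_1,\dots,x_d$ at the generic point of $P$, with $P=\{x_1=0\}$. Then $T$ is generated by
\begin{equation}\label{E:gens}
x_1^{d_P}\partial_{x_1},\ \partial_{x_2},\ \dots,\ \partial_{x_d},
\end{equation}
where $x_1^{d_P}$ stands for any function of order $d_P\ord_Q(x_1)$ along $Q$.
\item If $Q$ is contracted by $p$, then $T=T_W(-\log Q)$.
\end{itemize}
If $d_P=1$, the first rule also gives $T_W(-\log Q)$. In codimension one on $X$, the sheaf $T$ is the pull back of the orbifold tangent bundle of \cite[\S5]{CP19}.

\begin{lem}\label{L:CP}
Let $\alpha$ be a movable class on $X$, and let $a_1\geq\dots\geq a_d$ be the HN slopes of $T^\vee$ for the movable class $\beta=p^*\alpha/\deg p$. Then $\sum a_i=(K_X+D)\cdot\alpha$. If $K_X+D$ is pseudo-effective, then $a_d\geq0$.
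\end{lem}

\begin{proof}
Contracted divisors have degree zero on $\beta$. So the degree of a saturated subsheaf of $T^\vee$ depends only on its generic fiber and on the lattices \eqref{E:gens}. This gives the first assertion. The Galois group permutes these lattices, so it preserves degrees, and hence the HN filtration. The filtration is therefore induced by $K$-subspaces of $\Omega^1_K$. The degree attached to such a subspace does not depend on $W$, and can be computed on a Kawamata cover. Now \cite[Thm.~1.3]{CP19} says that, if $K_X+D$ is pseudo-effective, every quotient of the orbifold cotangent bundle on that cover has non-negative degree on the pull back of $\alpha$.
\end{proof}

\subsection{Variation and mild models}\label{S:mild}
Let $f:\Y\to\U$ be a family. Any two lifts of $\operatorname{Spec}\Kb\to X^\circ$ to the gerbe $\U^\circ$ are isomorphic. So $f$ has a geometric generic fiber $F$, well defined up to isomorphism over $\Kb$. The \emph{variation} $\Var(f)$ is the least transcendence degree of an algebraically closed subfield of $\Kb$, containing $\C$, over which a birational model of $F$ is defined.

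A \emph{mild model} of $f$ is a mild morphism $g:Y\to V$ in the sense of \cite[Def.~2.1]{VZ03}, where $\C(V)\subseteq\Kb$ is finite over $K$, together with a birational equivalence over $\Kb$ between $Y_{\Kb}$ and $F$. Such models exist by \cite[Thm.~0.3]{AK00}; see \cite[\S2]{VZ03}. We use the following properties. The varieties $Y$ and $V$ are projective, $V$ is smooth, and $g$ is flat and Gorenstein. For every dominant morphism $V_1\to V$ from a smooth variety, $Y\times_VV_1$ is normal with rational Gorenstein, hence canonical, singularities.

In particular we may replace $V$ by any smooth alteration, and assume that it maps to a given model $X$. Pulling back a $\Q$-divisor $L$ to the new $V$ does not change $\overline L$, and preserves the properties of being subcanonical and pseudo-effective. Convex combinations of subcanonical divisors are subcanonical.

The following consequence of Kawamata's theorem is our only use of good minimal models.

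\begin{lem}\label{L:Kaw}
Suppose that $F$ has a good minimal model and that $v=\Var(f)\geq1$. After an alteration of $V$, there is a semiample subcanonical $\Q$-divisor $A$ on $V$ with $\kappa(V,A)=v$.
\end{lem}

\begin{proof}
Choose a variety $F_0$, over an algebraically closed field $k\subseteq\Kb$ of transcendence degree $v$, whose base change is birational to $F$. Specializing a good minimal model of $F$ gives one for $F_0$. Let $g_0:Y_0\to V_0$ be a mild morphism with $\overline{\C(V_0)}=k$ and with geometric generic fiber birational to $F_0$. It has maximal variation, by the minimality of $v$.

For a resolution $\widetilde Y_0$ of $Y_0$, \cite[Thm.~1.1]{Kaw85} gives $\kappa(K_{\widetilde Y_0/V_0})\geq\kappa(F)+\dim V_0$. By Fujita's lemma \cite[Prop.~1.14]{Mor87}, there is then an ample $\Q$-divisor $A_0$ on $V_0$ such that $K_{Y_0/V_0}-g_0^*A_0$ is $\Q$-linearly equivalent to an effective divisor. After an alteration, $V$ maps onto $V_0$, and $Y$ is birational over $V$ to $Y_0\times_{V_0}V$. Both have canonical singularities, so their relative pluricanonical sheaves have the same direct images. Take $A$ to be the pull back of $A_0$.
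\end{proof}

\subsection{Higgs bundles}\label{S:Higgs}
Let $W$ be a smooth projective variety, $S\subseteq W$ an snc divisor, and $h:Z\to W-S$ a smooth projective morphism of relative dimension $n$. Assume that $R^nh_*\C$ has unipotent local monodromy. Let $E^j$ be the $j$-th Hodge graded piece of its canonical extension, with $E^j=0$ for $j<0$, and let $E=\bigoplus E^j$. The Higgs field is
\[
\theta:E^j\longrightarrow E^{j-1}\otimes\Omega^1_W(\log S).
\]
The operators $\theta_\xi$ attached to vector fields $\xi$ commute. We recall some standard facts.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The pair $(E,\theta)$ commutes with pull back. Over $W-S$, the operator $\theta_\xi$ is, up to sign, contraction with the Kodaira--Spencer class of $\xi$ \cite{Gri70,Sch73}.
\item\label{H2} If $h$ extends to a semistable morphism across a smooth divisor, then $E^j=R^{n-j}h_*\Omega^j_{Z/W}(\log)$ there, and $\Omega^n_{Z/W}(\log)=\omega_{Z/W}$ \cite{Ste76,Ill90}.
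\item\label{H3} The Hodge norm of a local section of $E$ has at most logarithmic growth along $S$ \cite{Sch73,CKS86}. For a nowhere vanishing local section $\eta$ of $E^n$ on $W-S$, Griffiths' curvature formula \cite{Gri70} gives
\[
\partial_\xi\bar\partial_\xi\log|\eta|^2\geq-|\theta_\xi\eta|^2/|\eta|^2 .
\]
\item\label{H4} If the generic fiber of a subsheaf $G\subseteq E$ is $\theta$-invariant, then $c_1(G)\cdot\beta\leq0$ for every movable class $\beta$.
\end{enumerate}
On a curve, \ref{H4} is due to Simpson \cite{Sim90}. In general it suffices, by \cite{BDPP}, to treat the normalization $C$ of a general member of a covering family of curves. The restriction of $\det G\to\bigwedge^{\rk G}E$ to $C$ is nonzero, and factors through the determinant of a Higgs subbundle of $E|_C$. So its source has non-positive degree.

\section{Higgs subsheaves and some lemmas on slopes}\label{S:slopes}

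In this section $(E,\theta)$ is as in \S\ref{S:Higgs}, $\beta$ is a movable class on $W$, and $T$ is a reflexive sheaf of rank $d=\dim W$ whose generic fiber is identified with that of $T_W$. Let $a_1\geq\dots\geq a_d$ be the HN slopes of $T^\vee$, and put
\[
\rho=\max_{0\leq k\leq d}\frac{a_1+\dots+a_k}{k+1}\ \geq 0 .
\]
We say that a morphism $u:N\to E^j$ is \emph{$T$-regular} if the rational maps
\[
\theta^ku:N\otimes T^{\otimes k}\dashrightarrow E^{j-k}
\]
are regular for all $k\geq0$. As $E$ is locally free, this can be checked in codimension one.

\subsection{The subsheaf generated by a regular map}
A \emph{lower set} is a subset of $\mathbb N^d$ that is closed under decreasing coordinates. We write $|b|=\sum b_i$ and $b\cdot a=\sum b_ia_i$.

\begin{lem}\label{L:lower}
If $B$ is a finite lower set with $|b|\leq j$ for all $b\in B$, then $\sum_{b\in B}b\cdot a\leq j\rho\cdot\#B$.
\end{lem}

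\begin{proof}
We may assume that $B$ is non-empty. Let $y$ be its barycenter. Each line parallel to the $i$-th axis that meets $B$ does so in a segment $0\leq b_i\leq k$. The average of $|b|+b_i$ on this segment is the value of $|b|$ at its upper end, which is at most $j$. Thus $|y|+y_i\leq j$ for all $i$. Put $I(t)=\{i:y_i>t\}$ and $y_{\max}=\max_iy_i$. Then
\[
y\cdot a=\int_0^{y_{\max}}\sum_{i\in I(t)}a_i\,dt\leq\rho\int_0^{y_{\max}}(\#I(t)+1)\,dt=\rho\,(|y|+y_{\max})\leq j\rho .\qedhere
\]
\end{proof}

\begin{pro}\label{P:slope}
If $N$ is torsion-free and $u:N\to E^j$ is nonzero and $T$-regular, then $\mu_{\min}(N)\leq j\rho$.
\end{pro}

\begin{proof}
Let $G\subseteq E$ be the sum of the images of the maps $\theta^ku$. It is nonzero, and $c_1(G)\cdot\beta\leq0$ by \ref{H4}.

Let $T_i\subseteq T$ be the step of the HN filtration with $\mu_{\min}(T_i)=-a_i$. Choose a basis $\xi_1,\dots,\xi_d$ of the generic fiber of $T$ such that $\xi_i$ lies in $T_i$. Through $\theta$, the generic fiber of $G$ is a module over the polynomial ring $\C(W)[\xi_1,\dots,\xi_d]$. It is a quotient of the free module on a basis $\nu_1,\dots,\nu_r$ of the generic fiber of $N$. Fix a monomial order on this free module. The monomials that are not initial terms of the kernel give a basis
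\[
\{\xi^b\nu_l:\ 1\leq l\leq r,\ b\in B_l\}
\]
of the generic fiber of $G$. Each $B_l$ is a lower set, and $|b|\leq j$ on $B_l$ because $E^{j-k}=0$ for $k>j$.

The element $\xi^b\nu_l$ lies in the image of $N\otimes\bigotimes_iT_i^{\otimes b_i}\to G$. Modulo torsion, the source has minimal slope $t_b=\mu_{\min}(N)-b\cdot a$. So $\xi^b\nu_l$ lies in the part of the HN filtration of $G$ with slopes $\geq t_b$. Hence, for every $t$, the number of HN slopes of $G$ that are $\geq t$ is at least the number of basis elements with $t_b\geq t$. Summing and using Lemma \ref{L:lower}, we get
\[
0\geq c_1(G)\cdot\beta\geq\sum_l\sum_{b\in B_l}t_b\geq\rk G\cdot\big(\mu_{\min}(N)-j\rho\big).\qedhere
\]
\end{proof}

\subsection{A Torelli lemma}
When $\M$ is big, the next lemma is a form of Deng's generic local Torelli theorem \cite{Den22}. We follow his use of the maximum principle.

\begin{lem}\label{L:Torelli}
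Let $\M$ be a line bundle and $u:\M\to E^n$ a nonzero morphism. Suppose that $\M\sim_\Q M_1+M_2$, where $M_1$ is pseudo-effective and $M_2$ is semiample of Iitaka dimension $v\geq1$. Then $\xi\mapsto\theta_\xi u$ has rank at least $v$ at the generic point of $W$.
\end{lem}

\begin{proof}
On a very general complete intersection of dimension $v$, the divisor $M_1$ is still pseudo-effective, $M_2$ is big, and $u$ is nonzero. Restriction cannot raise the generic rank. So we may assume that $\dim W=v$ and that $\M$ is big.

By Kodaira's lemma, $\M^{\otimes k}\cong\mathcal H(\Gamma)$ for some $k>0$, an ample line bundle $\mathcal H$, and an effective divisor $\Gamma$ whose support contains $S$. A positively curved metric on $\mathcal H$ induces a singular metric on $\M$. For a local generator $\varepsilon$ of $\M$ and a local equation $\gamma$ of $\Gamma$, it has the form $\|\varepsilon\|^2=e^{-\varphi}|\gamma|^{-2/k}$, with $\varphi$ smooth and strictly plurisubharmonic.

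By \ref{H3}, the function $\psi=|u(\varepsilon)|^2/\|\varepsilon\|^2$ on $W-\Gamma$ tends to zero along $\Gamma$. So it has a positive maximum at some point of $W-\Gamma$. At that point, for every tangent vector $\xi\neq0$,
\[
0\geq\partial_\xi\bar\partial_\xi\log\psi\geq-\frac{|\theta_\xi u(\varepsilon)|^2}{|u(\varepsilon)|^2}+\partial_\xi\bar\partial_\xi\varphi .
\]
The last term is positive, so $\theta_\xi u\neq0$. Thus the rank is $v$ at this point, and hence generically.
\end{proof}

\subsection{The numerical estimate}

\begin{pro}\label{P:num}
Suppose that $a_d\geq0$, and put $\delta=\sum a_i$. Let $\M$ be a line bundle with a nonzero $T$-regular morphism $u:\M\to E^n$, and put $\ell=\M\cdot\beta$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\frac2n\ell\leq\delta$;
\item if $\M$ satisfies the hypothesis of Lemma \ref{L:Torelli}, then $c(n,v)\,\ell\leq\delta$.
\end{enumerate}
\end{pro}

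\begin{proof}
Proposition \ref{P:slope} gives $\ell\leq n\rho$. Since all $a_i\geq0$, we have $\rho\leq\delta/2$. This proves (a).

For (b), let $T_v\subseteq T$ be the step of the HN filtration with minimal slope $-a_v$. Its rank is at least $d-v+1$. By Lemma \ref{L:Torelli}, the kernel of $\xi\mapsto\theta_\xi u$ has generic rank at most $d-v$. So $\theta u:\M\otimes T_v\to E^{n-1}$ is nonzero. It is also $T$-regular, and Proposition \ref{P:slope} gives $\ell-a_v\leq(n-1)\rho$. Put $a=\min\{\rho,a_v\}\geq0$. The two bounds on $\ell$ combine to
\begin{equation}\label{E:upper}
\ell\leq(n-1)\rho+a=(n-1)(\rho-a)+na .
\end{equation}
We claim that
\begin{equation}\label{E:lower}
\delta\geq2\rho+(v-1)a=2(\rho-a)+(v+1)a .
\end{equation}
This is clear if $\rho=0$. Otherwise $(k+1)\rho=a_1+\dots+a_k$ for some $k\geq1$. If $k\geq v$, then $\delta\geq(k+1)\rho\geq2\rho+(v-1)a$. If $k<v$, then
\[
\delta\geq(k+1)\rho+(v-k)a_v\geq2\rho+(k-1)a+(v-k)a .
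\]
This proves \eqref{E:lower}. By definition, $(n-1)c(n,v)\leq2$ and $n\,c(n,v)\leq v+1$. So (b) follows from \eqref{E:upper} and \eqref{E:lower}.
\end{proof}

\section{A geometric construction}\label{S:geom}

We now produce the map $u$. Taking a root of a pluricanonical form and comparing Kodaira--Spencer classes is the method of Viehweg--Zuo \cite{VZ02,VZ03}. The point here is that the comparison can be made separately at each prime divisor, using a chart of the stack. No compatibility between the charts is required.

\begin{pro}\label{P:geom}
Let $f:\Y\to\U$ be a family, and let $(X,D)$ be as in \S\ref{S:fields}, with $D\geq D_X(\U)$. Let $L$ be a subcanonical $\Q$-divisor on the base $V$ of a mild model $g:Y\to V$. Then there are:
\begin{enumerate}[label=(\roman*)]
\item an adapted alteration $p:W\to X$, which factors through an alteration $q:W\to V$;
\item a Higgs bundle $(E,\theta)$ on $W$ as in \S\ref{S:Higgs}, of weight $n$;
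\item a line bundle $\M\sim_\Q q^*L$ and a nonzero $T_{W,D}$-regular morphism $u:\M\to E^n$.
\end{enumerate}
\end{pro}

\begin{proof}
We define $u$ at the generic point, and then check regularity one divisor at a time.

\subsubsection*{Step 1: The construction at the generic point}
After an alteration of $V$, we may assume that $L$ is $\Q$-linearly equivalent to a line bundle $\M_V$. Choose $m>0$, a nonzero section
\[
s\in H^0\big(Y,(\omega_{Y/V}\otimes g^*\M_V^{-1})^{\otimes m}\big),
\]
and a nonzero rational section $\varepsilon$ of $\M_V$. Then $s\varepsilon^m$ restricts to an $m$-canonical form on $Y_{\Kb}$. As $Y_{\Kb}$ has canonical singularities, we obtain a nonzero $s_F\in H^0(F,\omega_F^{\otimes m})$.

Extract an $m$-th root of $s_F$, and apply Chow's lemma and resolution of singularities. This gives a smooth projective variety $Z_{\Kb}$ with generically finite surjective morphisms
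\[
\phi:Z_{\Kb}\to F,\qquad\phi':Z_{\Kb}\to Y_{\Kb},
\]
compatible with the birational equivalence, and a section $\sigma\in H^0(Z_{\Kb},\phi^*\omega_F)$ with $\sigma^m=\phi^*s_F$. Let $\eta\neq0$ be the image of $\sigma$ under the natural map $\phi^*\omega_F\to\omega_{Z_{\Kb}}$.

The variety $Z_{\Kb}$ and the form $\eta$ are defined over a finite extension of $\C(V)$. Enlarge this field so that the local monodromies become unipotent \cite{Kaw81}, then further so that it contains the function field of a Kawamata cover for $D$ and is Galois over $K$. Unipotence is preserved by these extensions. On a suitable smooth projective model $W$ we obtain (i), and a morphism $h:Z\to W-S$ as in \S\ref{S:Higgs} with geometric generic fiber $Z_{\Kb}$. Put $\M=q^*\M_V$ and $T=T_{W,D}$. Define a rational map $u:\M\dashrightarrow E^n$ by $u(\varepsilon)=\eta$.

\subsubsection*{Step 2: A semistable model at a prime divisor}
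Fix a prime divisor $Q\subseteq W$, and extend $\ord_Q$ to a valuation $w$ of $\Kb$. After multiplying $\varepsilon$, $\sigma$ and $\eta$ by a rational function on $W$, and $s_F$ by its $m$-th power, we may assume that $\varepsilon$ generates $\M$ at the generic point of $Q$. There are two cases.
\begin{enumerate}[label=(\Roman*)]
\item Either $Q$ is contracted by $p$, or $p(Q)$ has coefficient $1$ in $D$.
\item The image $P=p(Q)$ is a divisor with $d_P<1$. Then $e_P<\infty$ and $d_P\geq1-1/e_P$.
\end{enumerate}
In case (II), choose an affine chart $(U,P_U)$ at $P$ of index $e_P$, and let $f_U:\Y_U\to U$ be the induced family. All extensions of $\ord_P$ to $\Kb$ are conjugate. So there is a $K$-embedding $\C(U)\subseteq\Kb$ for which the center of $w$ on $U$ is $P_U$. By \S\ref{S:mild}, we may identify $F$ with the corresponding geometric generic fiber of $f_U$.

Take a finite extension $K_1$ of $\C(W)$, containing $\C(U)$ in case (II), over which all these data are defined. Choose a projective model of $Z_{K_1}$ over the valuation ring of $w|_{K_1}$. After blowing up in its special fiber, $\phi'$ extends to a morphism, and in case (II) so does $\phi$; here we use that $g$ and $f_U$ are proper. Now apply semistable reduction \cite{KKMS}, \cite[Prop.~6.1]{Vie83}, enlarging $K_1$, and spread out. We obtain:
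\begin{itemize}
\item a smooth affine variety $W_1$ with function field $K_1$, on which the center of $w$ is a smooth divisor $Q_1$;
\item a morphism $W_1\to W$ such that $\varepsilon$ generates the pull back of $\M$, and a projective morphism $h_1:Z_1\to W_1$ that is semistable along $Q_1$ and is the pull back of $h$ elsewhere;
\item a morphism $\phi':Z_1\to Y\times_VW_1$ and, in case (II), a morphism $\phi:Z_1\to\Y_U$ lying over a morphism $W_1\to U$.
\end{itemize}
By \ref{H1}, a rational section of $E$ is regular along $Q$ if its pull back is regular along $Q_1$. By \ref{H2}, the pull back of $E^j$ is $R^{n-j}h_{1*}\Omega^j_{Z_1/W_1}(\log)$.

\subsubsection*{Step 3: Regularity of $u$, and case (I)}
The section $s\varepsilon^m$ is a regular relative $m$-canonical form on $Y\times_VW_1$, which has canonical singularities. Its pull back $\eta^m$ is therefore a regular section of $\omega_{Z_1/W_1}^{\otimes m}$. Hence $\eta$ is a regular section of $\omega_{Z_1/W_1}$, and $u$ is regular along $Q$.

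In case (I) we have $T=T_W(-\log Q)$ at the generic point of $Q$. Since $\theta$ has logarithmic poles, all the maps $\theta^ku$ are regular along $Q$.

\subsubsection*{Step 4: Case (II)}
At the generic point of $P_U$, the forms $x_1^{-(1-1/e_P)}dx_1,dx_2,\dots,dx_d$ generate $\Omega^1_U$. Since $d_P\geq1-1/e_P$, the generators \eqref{E:gens} of $T$ lie in the pull back of $T_U$ at the generic point of $Q_1$. So it is enough to show that $\theta_{\xi_1}\cdots\theta_{\xi_k}\eta$ is regular along $Q_1$, for regular vector fields $\xi_1,\dots,\xi_k$ on $U$.

The space $\Y_U\times_UW_1$ is smooth and proper over $W_1$, and is birational to $Y\times_VW_1$. Hence $s_F$ extends to a regular relative $m$-canonical form on it. Since $Z_1$ is normal, $\sigma$ extends to a regular section of $\phi^*\omega_{\Y_U/U}$. Let $\kappa(\xi)\in H^1(\Y_U,T_{\Y_U/U})$ be the Kodaira--Spencer class of $\xi$, and form the product
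\[
\zeta=\phi^*\kappa(\xi_1)\ctr\cdots\ctr\phi^*\kappa(\xi_k)\ctr\sigma\ \in\ H^k\big(Z_1,\phi^*\Omega^{n-k}_{\Y_U/U}\big).
\]
Write $\Phi:\phi^*\Omega^\bullet_{\Y_U/U}\to\Omega^\bullet_{Z_1/W_1}(\log)$ for the pull back of forms. Then $\Phi(\zeta)$ is a regular section of the pull back of $E^{n-k}$ to $W_1$. We claim that
\begin{equation}\label{E:KS}
\Phi(\zeta)=\pm\,\theta_{\xi_1}\cdots\theta_{\xi_k}\eta .
\end{equation}

It suffices to check this over a dense affine open set where $h_1$ is smooth and $W_1\to U$ is \'etale. There $d\phi$ maps the tangent sequence of $h_1$ to the pull back of the tangent sequence of $f_U$, and is the identity on vector fields of the base. So the Kodaira--Spencer class $\kappa_Z(\xi)$ of $h_1$ satisfies $d\phi(\kappa_Z(\xi))=\phi^*\kappa(\xi)$. For a relative vector field $t$ on $Z_1$ and a local section $\omega$ of $\phi^*\Omega^j_{\Y_U/U}$, we have $t\ctr\Phi(\omega)=\Phi(d\phi(t)\ctr\omega)$. Consequently
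\[
\kappa_Z(\xi)\ctr\Phi(\zeta')=\Phi\big(\phi^*\kappa(\xi)\ctr\zeta'\big)
\]
for every cohomology class $\zeta'$ of $\phi^*\Omega^j_{\Y_U/U}$. Since $\eta=\Phi(\sigma)$, equation \eqref{E:KS} follows from \ref{H1} by induction on $k$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{T:C}]
Let $A$ be as in Lemma \ref{L:Kaw}. We begin with (b). For rational $0<\epsilon<1$, the divisor $L_\epsilon=(1-\epsilon)L+\epsilon A$ is subcanonical. Apply Proposition \ref{P:geom} to it. The resulting line bundle $\M$ satisfies the hypothesis of Lemma \ref{L:Torelli}, with $M_1=(1-\epsilon)q^*L$ and $M_2=\epsilon q^*A$.

Let $\alpha$ be a movable class on $X$, and put $\beta=p^*\alpha/\deg p$. Then $\M\cdot\beta=\overline{L_\epsilon}\cdot\alpha$. Lemma \ref{L:CP} and Proposition \ref{P:num}(b) give
\[
c(n,v)\,\overline{L_\epsilon}\cdot\alpha\leq(K_X+D)\cdot\alpha .
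\]
Letting $\epsilon\to0$ proves (b).

For (a) we add an ample boundary, following Campana--P\u aun \cite{CP19}. Here $A$ is big, and hence so is $\overline A$. Choose a general very ample divisor $H$ such that $K_X+D+H$ is ample and $D+H$ has snc support. Let $t_0<1$ be the least $t\geq0$ for which $K_X+D+tH$ is pseudo-effective. For rational $t\in(t_0,1)$, apply Proposition \ref{P:geom} to $(X,D+tH)$ and $A$. By Lemma \ref{L:CP} and Proposition \ref{P:num}(a), the divisor $K_X+D+tH-\frac2n\overline A$ is pseudo-effective. The same then holds for $t=t_0$, so $K_X+D+t_0H$ is big. As bigness is an open condition, this forces $t_0=0$. Thus $K_X+D$ is big.

Finally, given $X_0$, choose a smooth model $X\to X_0$ on which $D_X(\U)$ has snc support. Take $D=D_X(\U)$ and push forward.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A} and Corollary \ref{C:D}]
Put $\U=\X-\bD$, so that $K$ is the function field of the coarse moduli space $X$. We have $K_\X+\bD=\pi^*(K_X+R+\Delta)$. Let $P\subseteq X$ be a prime divisor. If $P$ lies in the image of $\bD$, its coefficient in $R+\Delta$ is $1$. Otherwise its coefficient is $1-1/e$, where $e$ is the ramification index of $\pi$ over $P$. In the second case an \'etale atlas of $\U$ provides a chart at $P$ of index $e$, so $e_P\leq e$.

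Let $\nu:X'\to X$ be a log resolution of $(X,R+\Delta)$ with $X'$ projective; one exists by Chow's lemma. Let $D'$ be the strict transform of $R+\Delta$ plus the reduced exceptional divisor. We have just seen that $D'\geq D_{X'}(\U)$. By Theorem \ref{T:C}(a), $K_{X'}+D'$ is big, which is Corollary \ref{C:D}. Pushing forward to $X$ and pulling back to $\X$ proves Theorem \ref{T:A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Keep the notation of the previous proof. If $v=\dim\X$, then $K_{X'}+D'$ is big. Otherwise $\bD$ has normal crossings, so $(X,R+\Delta)$ is log canonical \cite[Prop.~5.20]{KM98}. Then $K_{X'}+D'-\nu^*(K_X+R+\Delta)$ is effective, and $K_{X'}+D'$ is pseudo-effective. In both cases we apply Theorem \ref{T:C}(b) on $X'$ and push forward. The optimality of the constant is proved in \S\ref{S:optimal}.
\end{proof}

\begin{rem}
The pseudo-effectivity of $L$ was used only to apply Lemma \ref{L:Torelli}. Without it, Proposition \ref{P:num}(a) gives the constant $2/n$. We do not know whether $c(n,v)$ is valid for all subcanonical $L$.

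The existence of good minimal models has recently been announced in general; see \cite{HJL26}. Granting this, hypothesis (1) says only that the fibers are not uniruled. We do not use that result.
\end{rem}

\section{Examples}\label{S:examples}

\subsection{Cyclic covers of the line}\label{S:cyclic}
Fix $v\geq1$. Over $M_{0,v+3}$, with the marked points normalized so that $x_0=\infty$, $x_1=0$ and $x_2=1$, consider the family $f_v$ of smooth projective curves
\[
y^{v+1}=\prod_{i=1}^{v+2}(x-x_i).
\]
These are among the curves studied by Deligne--Mostow \cite{DM86}. For $v=1$ this is the Legendre family. For $v\geq2$ the curves have genus $v(v+1)/2\geq3$, hence finitely many automorphisms, so each one occurs only finitely often. Thus $\Var(f_v)=v$.

The form $dx/y$ vanishes to order $v-1$ over each $x_i$ with $i\geq1$, and has neither zero nor pole over $\infty$. It follows that it spans an eigenspace of $\mu_{v+1}$ in the Hodge bundle. Pass to an alteration $V$ of $\overline M_{0,v+3}$ with snc boundary and unipotent local monodromy. The eigenspace extends to a direct summand $L_v$ of the canonical extension of the Hodge bundle. By semipositivity \cite{Kaw81}, $L_v$ is nef.

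Let $\Delta_v$ be the boundary of $\overline M_{0,v+3}$. Let $C_v\cong\mathbb P^1$ be a general fiber of the morphism that forgets $x_0$. It is a movable curve, and we claim that
\begin{equation}\label{E:degrees}
(K_{\overline M_{0,v+3}}+\Delta_v)\cdot C_v=v,\qquad\overline{L_v}\cdot C_v=\frac v{v+1}.
\end{equation}
The first equality holds because $C_v$ has trivial normal bundle and meets $\Delta_v$ transversally in $v+2$ points.

For the second, use a coordinate in which $x_1,\dots,x_{v+2}$ are fixed and finite, and let $t=x_0$ vary. The curves become $y^{v+1}=(x-t)^v\prod(x-x_i)$, and $L_v$ is spanned by the multivalued section $\eta_t=dx/y$. Up to a constant factor,
\[
|\eta_t|^2=\int_\C|x-t|^{-\frac{2v}{v+1}}\prod_{i=1}^{v+2}|x-x_i|^{-\frac2{v+1}}\,dA(x).
\]
As $t\to x_i$, this is comparable to $-\log|t-x_i|$. As $t\to\infty$, the region $|x|\leq|t|/2$ contributes an amount comparable to $|t|^{-2v/(v+1)}$, since the product is integrable on $\C$. The remaining region contributes $O(|t|^{-2})$, by scaling. The norm of a generator of the canonical extension is bounded above and below by powers of a logarithm. So $\eta_t$ has order $v/(v+1)$ at $t=\infty$ and order zero everywhere else. This proves \eqref{E:degrees}.

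\subsection{Optimality of the constant}\label{S:optimal}
We use fiber products of pull backs of the families $f_v$. Choose a mild model $g:Y\to V$ of such a product, with snc boundary and unipotent local monodromy. Then $g_*\omega_{Y/V}$ is the canonical extension of the top Hodge bundle \cite[Thm.~2.6]{Kol86}. By the K\"unneth formula it contains the tensor product of the line bundles $L_v$ of the factors. This tensor product is therefore nef and subcanonical.

The birational class of a product of curves of positive genus determines the factors up to countably many choices. Indeed, their Jacobians are abelian subvarieties of its Albanese variety, and one can apply the Torelli theorem. So the two families below have maximal variation. In both, the log canonical divisor of the base is big, by Theorem \ref{T:A}.

First, let $f$ be the $n$-th fiber power of $f_v$, with $(\X,\bD)=(\overline M_{0,v+3},\Delta_v)$ and $L=nL_v$. By \eqref{E:degrees},
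\[
(K_\X+\bD-c\overline L)\cdot C_v=v-\frac{cnv}{v+1},
\]
which is negative if $c>(v+1)/n$.

Second, suppose that $n\geq2$ and $v\geq2$. Let $\X=\overline M_{0,4}\times\overline M_{0,v+2}$, with its boundary $\bD$. Let $f$ be the product of the $(n-1)$-st fiber power of $f_1$ with $f_{v-1}$, and put $L=(n-1)L_1+L_{v-1}$. The curve $C=\overline M_{0,4}\times\{\text{general point}\}$ is movable, and
\[
(K_\X+\bD-c\overline L)\cdot C=1-\frac{c(n-1)}2 ,
\]
which is negative if $c>2/(n-1)$.

If $n=1$ or $v=1$, then $c(n,v)=(v+1)/n$ and the first family suffices. So $c(n,v)$ is optimal whenever $d=v$. For $d>v$, multiply the base by an abelian variety of dimension $d-v$ and pull back the family. The variation and the intersection numbers above are unchanged, and $K_\X+\bD$ remains pseudo-effective. This completes the proof of Theorem \ref{T:B}.

\subsection{Moduli stacks with generic automorphisms}
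Theorem \ref{T:A} applies to a smooth toroidal compactification of $\mathcal A_g$ with its universal abelian variety, and to the Jacobian family over $\overline{\mathcal M}_2-\boldsymbol\delta_0$. In \cite{CMZ} these two cases lie outside the main theorem, and are settled by computing the log canonical class.

Theorem \ref{T:C}(a) applies to every integral closed substack $\U$ of positive dimension in the moduli stack of canonically polarized manifolds with a given Hilbert polynomial. This includes singular substacks and loci of varieties with extra automorphisms. In each case $K_X+D_X(\U)$ is big on every normal projective model of the coarse moduli space.

Finally, suppose that $\omega_F^{\otimes m}$ is trivial. The Hodge class $\lambda=\frac1mc_1(g_*\omega_{Y/V}^{\otimes m})$ is subcanonical, and it is pseudo-effective by weak positivity \cite{Vie83}. So for a family of maximal variation over a base of dimension at least two, with $n\geq3$, Theorem \ref{T:B} shows that
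\[
K_\X+\bD-\frac2{n-1}\,\overline\lambda
\]
is pseudo-effective. The second family in \S\ref{S:optimal}, with $v=2$, consists of abelian varieties. The constant is therefore optimal for $K$-trivial families as well.

\end{document}
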